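\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\dvol}{\,d\mathrm{vol}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Vy}{\mathcal{V}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\Large\bf Accelerating Universe as a Probe of the Size\\[2mm]
and Topology of Extra Dimensions}\\[10mm]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We obtain optimal limits on late time acceleration in $(4+d)$ dimensional
general relativity when the warp factor and the compact internal metric
depend arbitrarily on time and on the extra coordinates. The Einstein frame
is imposed only through its defining integral. Under the strong energy
condition the effective equation of state of an ever expanding universe
obeys $\limsup w\ge-(1+4\eps)/3>-1/2$, where
$\eps=(\sqrt{3(d+2)}-\sqrt{2(d+3)})^2/d$, and an event horizon forces the
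internal volume to be unbounded. This answers a question of Russo and
Townsend. Under the null energy condition and future null completeness,
$\limsup w\ge-7/9$ whenever the internal space has an infinite fundamental
group, whatever its curvature. For $d\le3$ it follows that, under these two
conditions, a de Sitter future is possible exactly when that group is finite.
Exact solutions attain the first bound for every $d$ and the second for
every $d\neq2$. In five dimensions both are attained by models which
decelerate first and accelerate later.
\end{abstract}

\section*{1. Introduction}

Distant supernovae show that the expansion of the universe is speeding up
\cite{sn}. In four dimensions this calls for a source with negative
pressure, and it is natural to ask whether extra dimensions can supply it
while the higher dimensional matter stays well behaved. Panigrahi, Zhang and
Chatterjee \cite{pzc}, extending an idea of Mohammedi \cite{moh}, examined
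this for homogeneous 5D models. They found accelerating power laws, and a
model with scale factor $\sinh^n\omega t$ which passes from deceleration to
acceleration. In these solutions the fifth dimension does not shrink, and
the authors list the lack of dimensional reduction and of stabilisation among
their shortcomings. One would like to know whether these defects are
unavoidable, and how much acceleration regular matter can give in
\emph{any} compactification.

Several partial answers are known. The strong energy condition (SEC) forbids
time independent compactification to de Sitter space \cite{gmn}, although
time dependence allows transient acceleration \cite{tw}. Wesley \cite{wes}
and Steinhardt and Wesley \cite{sw} found thresholds in $w$ below which
acceleration must be transient. They use the SEC, or else the null energy
condition (NEC) together with an internal metric which is scalar flat, up to
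a conformal factor in \cite{sw}. These theorems restrict the way in which
the internal metric evolves, and Koster and Postma \cite{kp} pointed out
that the arguments depend on this restriction. Russo and Townsend
\cite{rt1} found the fastest power law allowed by the SEC, which has
$w>-1/2$. They imposed the Einstein frame condition separately at each
internal point. In \cite{rt2} they dropped this assumption, argued that
\emph{exact} de Sitter expansion with the strong and dominant energy
conditions leads towards a singular metric, and left open whether $w<-1/2$
can occur. The difficulty is that averaging over the internal space produces
variance terms of the wrong sign (see also \cite{far}). Recently Tonioni
\cite{ton} excluded horizons in the general setting by assuming a
strengthened form of the SEC. Under the ordinary SEC or NEC horizons do
occur, and we know of no bound on $w$ in that generality.

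Our purpose is twofold. First we show that the SEC threshold of
\cite{wes,rt1} holds with no restriction on the internal evolution, and that
a horizon rules out both dimensional reduction and stabilisation. The value
of the threshold is theirs; its general validity is new. Secondly we prove
that under the NEC and null completeness the \emph{topology} of the internal
space is enough to force $\limsup w\ge-7/9$. This number was known in the
restricted setting for one extra dimension \cite{wes}. Here it is obtained
for every $d$, with no assumption on curvature.

We never average the field equations. We follow geodesics which converge on
points in the far future, and bound from below the volume they sweep out.
Section 2 sets up the equations. Section 3 treats the SEC. Section 4 relates
the outcome to the work of Russo and Townsend and gives solutions attaining
the bound. Section 5 treats the NEC, and section 6 is a discussion.

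\section*{2. The Field Equations and Monotone Integrals}

We take the line element
\begin{equation}\label{metric}
ds^2=R^2(\eta,y)\left(-d\eta^2+d\mathbf{x}_K^2\right)
+h_{ab}(\eta,y)\,dy^ady^b .
\end{equation}
Here $d\mathbf{x}_K^2$ is the metric of the simply connected 3-space $X$ of
curvature $K=0,\pm1$, and $y$ runs over a compact connected $d$-manifold $Y$
without boundary. The function $R>0$ and the Riemannian metric $h$ are
smooth and otherwise arbitrary. The Einstein frame scale factor $a$, its
cosmic time $t$ and the internal volume $\Vy$ are
\begin{equation}\label{frame}
a^2=\int_YR^2\sqrt h\,d^dy,\qquad dt=a\,d\eta,\qquad
\Vy=\int_Y\sqrt h\,d^dy .
\end{equation}
With $\Omega=R/a$ this is the general ansatz of \cite{rt2,ton}, subject only
to $\int\Omega^2\sqrt h\,d^dy=1$. We put
\[
q=-\frac{a\,a_{tt}}{a_t^2},\qquad w=\frac{2q-1}{3}.
\]
The universe is \emph{ever expanding} if $t\to\infty$ and $a_t>0$ at late
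times. It has an \emph{event horizon} if $\eta$ is bounded above, and then
we choose the origin so that $\eta\to0^-$.

By Einstein's equations the NEC says $\Ric(u,u)\ge0$ for all null $u$, and
the SEC says the same for all timelike $u$. Any cosmological constant is
counted as matter. The letters $c,C$ denote positive constants which may
depend on the solution.

Let $Q$ be the $(1+d)$ dimensional spacetime with metric $-R^2d\eta^2+h$.
Its geodesics are geodesics of (\ref{metric}) at fixed $\mathbf x$. Since
$d\mathrm{vol}=R\sqrt h\,d\eta\,d^dy$ on $Q$, over any range of $\eta$ we have
\begin{equation}\label{vol}
\int a^2d\eta=\int_Q R\dvol,\qquad \int\Vy\,d\eta=\int_Q R^{-1}\dvol .
\end{equation}
The slices $\Sigma_\eta$ are compact, so $Q$ and its universal cover are
globally hyperbolic. We use the following standard properties of such
spacetimes \cite{he,bee}. The Lorentzian distance $\D$ is finite and
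continuous and obeys the reverse triangle inequality. When positive, the
distance from a point or a compact slice is attained by a timelike geodesic,
which has no conjugate or focal point in its interior. A causal curve with a
corner is not maximising. An inextendible causal curve leaves every compact
set.

\medskip\noindent\textbf{Timelike congruences.}
Take a hypersurface orthogonal congruence of timelike geodesics in $Q$, with
proper time $\tau$ and transverse $d$-volume element $J$. In the full
spacetime its volume element is $V=R^3J$. The expansion is
$\theta=\dot V/V$, and the expansion tensor has the eigenvalue $\dot R/R$
three times. Raychaudhuri's equation and the SEC give
\begin{equation}\label{ray}
\dot\theta\le-3\frac{\dot R^2}{R^2}
-\frac1d\Big(\theta-3\frac{\dot R}{R}\Big)^2
=-\frac{\theta^2}{n}-\frac P4\,\xi^2 ,
\end{equation}
where
\[
n=d+3,\qquad P=\frac{12n}{d},\qquad \xi=\frac{\dot R}{R}-\frac\theta n .
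\]
This has three consequences.

(a) If $V>0$ for $0<\tau<\rho$, then $V^{1/n}$ is concave there, so
$-n/(\rho-\tau)\le\theta\le n/\tau$.

(b) If $|\theta|\le\Theta$ on an interval of length at most $\tau_*$, then
$\int\xi^2d\tau\le8\Theta/P$. By the Cauchy--Schwarz inequality, $\ln R$ and
$\ln V$ vary on that interval by at most a constant depending on
$\Theta,\tau_*$ and $d$.

(c) For any real $j$ put $e_j=(1-j)/n-j^2/P$ and $M_j=\theta R^jV^{e_j}$.
Then
\begin{equation}\label{mono}
\dot M_j\le-\frac P4\,R^jV^{e_j}\Big(\xi-\frac{2j\theta}{P}\Big)^2\le0 .
\end{equation}

We need three of these monotone integrals. Let $\eps\in(0,1)$ be the smaller
root of
\begin{equation}\label{eps}
d(1+\eps)^2=12(d+2)\,\eps,\qquad\mbox{that is}\qquad
\eps=\frac{\big(\sqrt{3(d+2)}-\sqrt{2(d+3)}\big)^2}{d}.
\end{equation}
Then $e_1=-1/P$, $e_{1+\eps}=-\eps$ and $e_2=-1/3$, so that
\begin{equation}\label{three}
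M_1=\theta R\,V^{-1/P},\qquad
M_{1+\eps}=\theta R\Big(\frac VR\Big)^{-\eps},\qquad
M_2=\theta R\Big(\frac V{R^3}\Big)^{-1/3}.
\end{equation}
They remain nonincreasing if $\theta$ obeys (\ref{ray}) only in integrated
form, because $\theta$ is then monotone and the singular part of its
derivative is nonpositive.

\medskip\noindent\textbf{Lemma 1.}
\emph{Let $R>0$ be smooth on $[\tau_0,\infty)$, with
$\ell(\tau)=\int_\tau^\infty d\tau'/R$ finite. Let $\theta\ge0$ obey
(\ref{ray}) in integrated form, and let $V>0$ obey $\dot V=\theta V$. Then
$\theta R\ell\ge P$ and, with the subscript $0$ denoting values at $\tau_0$,}
\begin{equation}\label{lem}
\frac VR\ge\frac{V_0}{R_0}\Big(\frac{P}{\theta_0R_0\ell}\Big)^{1/\eps},
\qquad
\frac V{R^3}\ge\frac{V_0}{R_0^3}\Big(\frac{P}{\theta_0R_0\ell}\Big)^{3}.
\end{equation}

\noindent\emph{Proof.} Suppose $V$ is bounded. Then $\theta$ is integrable
and monotone, so $\tau\theta\to0$. Also
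$\int_\tau^\infty\xi^2\le4\theta(\tau)/P$. Hence
\[
\int_\tau^{2\tau}\Big|\frac{\dot R}{R}\Big|\,d\tau'
\le\frac{\tau\theta(\tau)}{n}+\sqrt{\frac{4\tau\theta(\tau)}{P}}\to0 .
\]
This gives $R\le C\tau^{1/2}$, contradicting $\ell<\infty$. So
$V\to\infty$, and $\theta>0$ throughout. Since $M_1$ is nonincreasing,
\[
\ell(\tau)=\int_\tau^\infty\frac{\theta V^{-1/P}}{M_1}\,d\tau'
\ge\frac{PV(\tau)^{-1/P}}{M_1(\tau)}=\frac{P}{\theta R}.
\]
Inserting $\theta R\ge P/\ell$ into $M_j(\tau)\le M_j(\tau_0)$ for
$j=1+\eps$ and $j=2$ gives (\ref{lem}). \hfill$\Box$

\medskip\noindent\textbf{Null congruences.}
Let $\mathcal A$ be the area element along a generator of a null
hypersurface of (\ref{metric}). Under the NEC, $\mathcal A^{1/(d+2)}$ is a
concave function of the affine parameter wherever $\mathcal A>0$.

Write $S_K(r)=r,\ \sin r,\ \sinh r$ for $K=0,1,-1$. If there is a horizon,
the surface $r=|\eta|$, with $r<1$ the distance from a point of $X$, is null.
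Its generators have constant $y$, and
$\mathcal A=S_K(|\eta|)^2R^2\sqrt h$. If they are future complete, concavity
and positivity make $\mathcal A$ nondecreasing. This is the area theorem
\cite{he}. Integrating over $Y$ shows that $aS_K(|\eta|)$ is nondecreasing,
and therefore
\begin{equation}\label{area}
\int_{\eta_0}^{\eta}a^2d\eta'\le C\,|\eta|\,a(\eta)^2 .
\end{equation}

\medskip\noindent\textbf{The deceleration parameter.}
Suppose an ever expanding universe has $q\le-\nu$ at all late times, with
$0<\nu<2$. Then $d\ln a_t/d\ln a\ge\nu$, so $a_t\ge ca^\nu$. The remaining
conformal time is $\int_a^\infty da/(aa_t)\le Ca^{-\nu}$. Thus there is a
horizon, and
\begin{equation}\label{upper}
a\le C|\eta|^{-1/\nu},\qquad
\int_{\eta_0}^\eta a^2d\eta'\le C|\eta|^{1-2/\nu}.
\end{equation}
A \emph{lower} bound on $\int a^2d\eta$ therefore limits the acceleration.

\section*{3. Dynamical Behaviour}

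\noindent\textbf{Accelerating universe -- I}

\medskip
In this section we assume the SEC, an event horizon, and
\begin{equation}\label{div}
\int^0a^2d\eta=\int a\,dt=\infty .
\end{equation}
The last condition holds in any ever expanding universe. Geodesic
completeness is not assumed. We shall use repeatedly that $d\tau\le R\,d\eta$
along timelike curves of $Q$, so that
\begin{equation}\label{ell}
\int_\tau^{\tau'}\frac{d\tau''}{R}\le|\eta(\tau)|\qquad(\tau'>\tau).
\end{equation}

\medskip\noindent\textbf{Step 1. The distance from a slice is unbounded.}
Fix a slice $\Sigma$ and suppose $\D(\Sigma,\cdot)\le\tau_*$. Every later
point lies on a maximising geodesic normal to $\Sigma$. Normalise $J=1$ on
$\Sigma$. By (\ref{vol}), $\int a^2d\eta$ over the future of $\Sigma$ is at
most the integral over $\Sigma$ of $\int VR^{-2}d\tau$, taken along each
normal geodesic for as long as it maximises.

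The initial values of $\theta,\ln R,\ln V$ are bounded, and $\theta$ is
nonincreasing. While $\theta\ge-1$, (b) bounds $|\ln R|$ and $|\ln V|$
uniformly. From the first moment at which $\theta\le-1$, (c) gives
$M_2=\theta R^2V^{-1/3}\le-c$, with $c$ the same for all geodesics. After
that moment
\[
\frac V{R^2}\le-\frac{\theta V^{2/3}}{c}
=-\frac{3}{2c}\frac{d}{d\tau}V^{2/3}.
\]
So $\int VR^{-2}d\tau$ is uniformly bounded, contradicting (\ref{div}).
(Bounding the volume from above by normal geodesics is also the method of
\cite{ton}.)

\medskip\noindent\textbf{Step 2. Limits of long geodesics are complete.}
Consider unit speed geodesics whose initial velocities converge to a unit
timelike vector. Suppose the $i$th belongs to a congruence with $V_i>0$ on
$(0,\rho_i)$, and that $\rho_i\to\infty$. Choose $\tau_0>0$ so small that
the limit geodesic exists on $[0,\tau_0]$, and take any $\tau_*>\tau_0$.

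By (a) and (b), $R\le C$ on $[\tau_0,\tau_*+1]$ along the $i$th geodesic,
for all large $i$. By (\ref{ell}) these geodesics have $\eta\le-1/C$ up to
the time $\tau_*$. The limit geodesic therefore stays in a compact set up to
that time, and so extends beyond it. Hence it is future complete, and the
convergence is smooth on bounded intervals.

Apply this to a subsequence of the arbitrarily long maximising normal
geodesics of Step 1. The limit is a complete geodesic $\sigma$ with
$\D(\Sigma,\sigma(\tau))=\tau$. In particular $\sigma$ maximises between any
two of its points, and $\eta(\sigma(\tau))\to0$.

\medskip\noindent\textbf{Step 3. A family of geodesics with bounded
velocities.}
Let $\Sigma_{\eta_0}$ be the slice through $\sigma(1)$. We claim that
$\sigma(1)$ has a closed neighbourhood $U\subset\Sigma_{\eta_0}$, lying in
the past of $\sigma(2)$, with the following property. For all large $N$, the
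maximising geodesics from points of $U$ to $\sigma(N)$ have their initial
unit velocities in one compact set $\mathcal K$. The argument is that of
\cite{gh}.

If the claim fails, there are points $b_i\to\sigma(1)$ and maximisers from
$b_i$ to $\sigma(N_i)$, with $N_i\to\infty$, whose rescaled initial
velocities tend to a nonzero null vector. Follow the rescaled geodesics for a
fixed small affine parameter. They reach points $r_i\to r$ after proper times
$\delta_i\to0$, and $r\ne\sigma(1)$ lies on a null geodesic from $\sigma(1)$.
The reverse triangle inequality gives
\[
N_i\ge\D(\sigma(0),r_i)+\D(b_i,\sigma(N_i))-\delta_i
\ge\D(\sigma(0),r_i)+\D(b_i,\sigma(2))+N_i-2-\delta_i .
\]
In the limit, $\D(\sigma(0),r)\le1$. But the curve from $\sigma(0)$ through
$\sigma(1)$ to $r$ has length $1$ and a corner, so $\D(\sigma(0),r)>1$. This
proves the claim.

\medskip\noindent\textbf{Step 4. The volume swept out.}
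Fix $\eta$ close to $0$, and take $N$ so large that $\sigma(N)$ lies beyond
$\Sigma_\eta$. Label the past directed geodesics from $\sigma(N)$ by their
unit tangent $u$. Let $\tilde J(u,\rho)$ be their transverse volume element
at distance $\rho$, relative to the standard measure $du$. Let $\C_N$ be the
set of $u$ whose geodesic reaches $U$, at distance $\rho(u)$, and is
maximising up to there.

These geodesics cover $U$. The map from $u$ to the endpoint in $U$ has
Jacobian $\tilde J(u,\rho(u))/\Gamma$, where $\Gamma\ge1$ is the Lorentz
factor relative to the slice. Hence
\begin{equation}\label{flux}
\int_{\C_N}\tilde J(u,\rho(u))\,du\ge\mathrm{vol}(U).
\end{equation}
We discard those $u$ for which the integrand vanishes. On the others we
measure $\tau$ forward from $U$ and normalise $J=1$ at $U$. Distinct
maximisers ending at $\sigma(N)$ cannot meet in their interiors, and the
volume element of $Q$ is $\tilde J\,d\rho\,du$. So (\ref{vol}) and
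(\ref{flux}) give
\begin{equation}\label{sweep}
\int_{\eta_0}^\eta a^2d\eta'\ge
\mathrm{vol}(U)\inf_{\C_N}\int_0^{\tau(\eta)}\frac{V}{R^2}\,d\tau,
\qquad
\int_{\eta_0}^\eta\Vy\,d\eta'\ge
\mathrm{vol}(U)\inf_{\C_N}\int_0^{\tau(\eta)}\frac{V}{R^4}\,d\tau ,
\end{equation}
where $\tau(\eta)$ is the time at which the geodesic meets $\Sigma_\eta$.

Treat either inequality as follows. For each $N$ choose a geodesic within
$1/N$ of the infimum. Its length $\rho_N$ is at least $N-2$. By Steps 2 and
3, a subsequence converges to a complete geodesic with initial velocity in
$\mathcal K$. Along this limit $\ell(\tau)\le|\eta(\tau)|$ by (\ref{ell}).

The functions $\theta_N$ are monotone and obey (a). By Helly's selection
theorem a further subsequence converges pointwise on $(0,\infty)$ to a
function with $0\le\theta\le n/\tau$. By bounded convergence, $\theta$ obeys
(\ref{ray}) in integrated form.

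Choose $\tau_0>0$ so small that all geodesics with initial velocity in
$\mathcal K$ stay in one compact set up to time $\tau_0$. By (a),
\[
V_N(\tau_0)\ge V_N(0)\,(1-\tau_0/\rho_N)^n\ge c
\]
for large $N$. Hence $\liminf V_N\ge V:=c\exp\int_{\tau_0}^\tau\theta$ for
$\tau\ge\tau_0$. Lemma 1 applies to this $V$. We have
$\theta_0\le n/\tau_0$, the value $R_0$ lies in a fixed compact range, and
$\ell(\tau_0)\ge P/(\theta_0R_0)\ge c$. None of these constants depends on
$\eta$ or on the subsequence. Since $d\tau/R=-d\ell$, (\ref{lem}) gives
\[
\int_{\tau_0}^{\tau(\eta)}\frac V{R^2}\,d\tau
\ge c\int_{|\eta|}^{\ell(\tau_0)}\ell^{-1/\eps}d\ell,\qquad
\int_{\tau_0}^{\tau(\eta)}\frac V{R^4}\,d\tau
\ge c\int_{|\eta|}^{\ell(\tau_0)}\ell^{-3}d\ell .
\]
Fatou's lemma lets us use these limits in (\ref{sweep}). Comparison with
(\ref{upper}) then gives $\nu\le2\eps$. We have proved the following.

\medskip\noindent\textbf{Theorem 1.}
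\emph{Let the metric (\ref{metric}) obey the SEC. If there is an event
horizon and (\ref{div}) holds, then as $\eta\to0^-$}
\begin{equation}\label{T1}
\int_{\eta_0}^\eta a^2d\eta'\ge c\,|\eta|^{1-1/\eps},\qquad
\int_{\eta_0}^\eta\Vy\,d\eta'\ge c\,|\eta|^{-2}.
\end{equation}
\emph{In particular $\limsup|\eta|^3\Vy>0$, so the internal volume is
unbounded. Every ever expanding universe obeying the SEC has}
\begin{equation}\label{w1}
\limsup_{t\to\infty}q\ge-2\eps,\qquad
\limsup_{t\to\infty}w\ge-\frac{1+4\eps}{3}.
\end{equation}

If the spacetime is also future null complete, (\ref{area}) turns the first
bound into $a\ge c|\eta|^{-1/(2\eps)}$ at all late times. The limiting value
of $w$ decreases with $d$:
\begin{center}
\begin{tabular}{c|ccccc}
$d$ & 1 & 2 & 6 & 7 & $\infty$\\ \hline
$-(1+4\eps)/3$ & $-0.373$ & $-0.394$ & $-0.429$ & $-0.433$ & $-0.468$
\end{tabular}
\end{center}

\section*{4. The Work of Russo and Townsend}

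Russo and Townsend \cite{rt1} require $\Omega^2\sqrt h$ to be time
independent at every point of $Y$, and look for power laws. The largest
exponent they find is $a\propto t^{1/(1-2\eps)}$. The same threshold appears
in Table 1 of \cite{wes}. Theorem 1 shows that no warping, shape evolution or
departure from a power law can improve on it. In particular $w$ cannot stay
below $-1/2$, which settles the question raised in \cite{rt2} for the SEC as
defined in section 2. An eternal de Sitter or $\Lambda$CDM universe is
excluded even if the metric is allowed to become singular as $t\to\infty$.

The de Sitter example in \cite{rt2} does not conflict with this. It has
$\Ric(u,u)\ge0$ for comoving observers, but its authors show that it violates
the NEC. It therefore violates the SEC for some moving observers.

We now check that Theorem 1 is optimal, using
\[
ds^2=-d\tau^2+R^2(\tau)\,d\mathbf x_0^2+A^2(\tau)\,d\mathbf y^2
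\]
with $Y$ a flat torus. Solutions of the two types below are known
\cite{rt1,im}. As in \cite{pzc}, the density is $\rho$ and the pressures are
$k\rho$ along $X$ and $\gamma\rho$ along $Y$, with unit gravitational
coupling.

\medskip\noindent\textbf{Case I} (power laws, any $d$).
Take $R=\tau^\alpha$ and $A=\tau^\beta$ with $\alpha>1$, $\beta>0$, and put
$S=3\alpha+d\beta$. The orthonormal Ricci components along $\tau$, $X$ and
$Y$ are
\[
\frac{S-3\alpha^2-d\beta^2}{\tau^2},\qquad
\frac{\alpha(S-1)}{\tau^2},\qquad \frac{\beta(S-1)}{\tau^2}.
\]
When $3\alpha^2+d\beta^2=S$ the SEC holds. Then $\rho>0$, $k=2\alpha/S-1$
and $\gamma=2\beta/S-1$, so the dominant energy condition holds as well.
Choose
\[
\alpha=\frac{6+d(1+\eps)}{6\Delta},\qquad\beta=\frac{1-\eps}{2\Delta},
\qquad\Delta=1+(d+2)\eps .
\]
Equation (\ref{eps}) gives $3\alpha^2+d\beta^2=S=n/\Delta$ and
$\alpha-1=\eps(2\alpha+d\beta)$. Since $a^2\propto\tau^{2\alpha+d\beta}$ and
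$|\eta|\propto\tau^{1-\alpha}$, we get $a^2\propto|\eta|^{-1/\eps}$ and
$q=-2\eps$. So (\ref{w1}) is attained.

If instead $\beta\to0^+$ along $3\alpha(\alpha-1)=d\beta(1-\beta)$, then
$\Vy\propto|\eta|^{-3\alpha/(1-\beta)}$ with exponent tending to $-3$. So the
second bound in (\ref{T1}) also has the best possible exponent.

\medskip\noindent\textbf{Case II} (deceleration followed by acceleration,
$d=1$).
Let $-\frac12<k<-\frac13$, and put $\chi=R^{-6k}$, $f=\chi/(1+\chi)$ and
$m=-2k/(1+k)>1$. Take
\begin{equation}\label{flip}
A=\frac{(1+\chi)^{1/(3+3k)}}{R},\qquad
\dot R=\frac{(1+\chi)^{(2+3k)/(3+3k)}}{R}.
\end{equation}
With $V=R^3A$ one has $V\dot R/R=1+\chi$ and $V\dot A/A=(m-1)\chi-1$. The
constraint gives $\rho=3mf\dot R^2/R^2>0$. The spatial Ricci components are
$V^{-1}\frac{d}{d\tau}(V\dot R/R)=(1+k)\rho$ and
$V^{-1}\frac{d}{d\tau}(V\dot A/A)=-(1+3k)\rho$, and the time component
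vanishes. So the equations of state are constant, with $\gamma=-2-3k$, and
the strong and dominant conditions hold at all times. From $a^2\propto R^2A$,
\[
q=\frac{2\,[1-(2+3k)mf]}{1+mf}+\frac{12\,k\,m\,f(1-f)}{(1+mf)^2}.
\]
Thus $q=2$ at $f=0$, and $q=2(1+2k)(1+3k)/(1-k)<0$ at $f=1$. The numerator of
$q$ is a quadratic in $f$, so $q$ changes sign exactly once. For $k=1-\sqrt2$
the final value is $-2(17-12\sqrt2)=-2\eps$, which is optimal.

The model begins as the solution $R\propto\tau^{1/2}$,
$A\propto\tau^{-1/2}$ of Chodos and Detweiler \cite{cd}, and ends on one of
the accelerating power laws of \cite{pzc}. The fifth dimension shrinks until
$f=1/m$ and then grows, as Theorem 1 requires.

\section*{5. Accelerating Universe -- II}

A positive cosmological constant violates the SEC, so we now assume only the
NEC. We also assume an event horizon, future null completeness, and that
$\pi_1(Y)$ is infinite. The universal cover $\tilde Y$ is then noncompact.

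We work on the universal cover $\tilde Q$ with the conformal metric and the
measure
\[
\hat g=-d\eta^2+R^{-2}h,\qquad
d\mu=R^{d+2}\,d\mathrm{vol}_{\hat g}=R^2\sqrt h\,d\eta\,d^dy .
\]
On $Q$ the measure of a slab is $\int a^2d\eta$. Lengths and the distance
$\hat\D$ now refer to $\hat g$. The length of a causal curve is at most the
conformal time it takes. Combining a unit speed timelike geodesic of $\hat g$
with a unit speed geodesic of $X$ gives a null geodesic of (\ref{metric}).
Its affine parameter is $\int R^2ds$, where $s$ is $\hat g$-length.

Fix $L>0$ so small that $4L<1$ and the solution exists for $\eta\ge-4L$. Let
$W$ be the slab $-4L\le\eta\le-3L$ in $\tilde Q$. Let $0<\delta<L$ and
$-L<T<0$. Below, $c$ and $C$ are independent of $\delta$ and $T$.

\medskip\noindent\textbf{Step 1. Use of completeness.}
Consider the timelike geodesics of length exactly $L$ from $W$ to $\Sigma_T$.
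Parametrise them by the remaining length $s$, and put
$\lambda(s)=\int_s^LR^2ds'$. We claim that, for given $\delta$ and for $T$
close enough to $0$, all of them obey
\begin{equation}\label{half}
\lambda(\delta)\le\tfrac12\lambda(0).
\end{equation}

Otherwise take a sequence of violators with $T\to0$ and project them to $Q$.
Each has $-4L\le\eta\le-s$. By the mean value theorem each has a point with
$s\in[L/2,L]$ at which $|d\eta/ds|\le8$. The tangent vectors at these points
lie in a compact set, so a subsequence converges to a timelike geodesic.
Because $-4L\le\eta\le-s$, the limit exists for $0<s\le L$, and the
convergence is locally uniform there.

The limit cannot be extended to $s=0$. If it could, continuous dependence on
initial data would make the final times $T$ converge to a negative number.
The associated null geodesic is therefore future inextendible, and
completeness gives $\int_0^LR^2ds=\infty$. By Fatou's lemma
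$\lambda(0)\to\infty$ along the sequence, while $\lambda(\delta)$ converges.
This proves (\ref{half}), and we now fix such a $T$.

\medskip\noindent\textbf{Step 2. A family of geodesics which do not cross.}
Choose a smooth curve $z(v)$, $v\ge0$, in the lifted slice $\Sigma_T$, with
unbounded image. For $b\in W$ let $v(b)$ be the least $v$ with
$\hat\D(b,z(v))\ge L$, or $\infty$ if there is none. The sets
$W_v=\{b\in W:v(b)\le v\}$ are compact. If $0<v(b)<\infty$, continuity gives
\begin{equation}\label{exact}
\hat\D\big(b,z(v(b))\big)=L .
\end{equation}

For a past directed unit timelike vector $u$ at $z(v)$ write
$\Psi_s(v,u)=\exp_{z(v)}(su)$. The pairs $(v,u)$ form a manifold of dimension
$1+d$. Fix $v_1>0$. Let $\C$ be the Borel set of pairs with $0<v\le v_1$ for
which $b=\Psi_L(v,u)$ lies in $W$ and $v(b)=v$. By (\ref{exact}) these
geodesics are maximising, and $\Psi_L(\C)=W_{v_1}\setminus W_0$.

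The map $\Psi_\delta$ is injective on $\C$. To see this, suppose
$\Psi_\delta(v,u)=\Psi_\delta(v',u')$ with $v'\le v$. Start at
$b=\Psi_L(v,u)$, follow the first geodesic to the meeting point, and then
follow the second. This is a curve of length $L$ from $b$ to $z(v')$, so
$v'=v$ by the minimality of $v(b)$. If $u'\ne u$ the curve has a corner,
which contradicts (\ref{exact}).

\medskip\noindent\textbf{Step 3. The Jacobian.}
The $d$ Jacobi fields $\partial_u\Psi_s$ are orthogonal to the geodesic. Let
$\hat J(s)$ be the volume they span. The field $\partial_v\Psi_s$ comes from
a variation through unit speed geodesics, so its inner product with the
tangent is the constant $\hat g(dz/dv,u)$. Hence
\begin{equation}\label{jac}
\Psi_s^*d\mu=|\hat g(dz/dv,u)|\,F(s)\,dv\,du,\qquad F=R^{d+2}\hat J .
\end{equation}

In the full spacetime, the past light cone of a point above $z(v)$ has area
element $\mathcal A=S_K(s)^2F(s)$. For a geodesic in $\C$ it is positive for
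$0<s<L$, because the geodesic is maximising. By the NEC,
$\mathcal A^{1/(d+2)}$ is concave in $\lambda$ on $[0,\lambda(0)]$. So
(\ref{half}) gives $\mathcal A(\delta)\ge2^{-(d+2)}\mathcal A(L)$, that is
$F(\delta)\ge c\,\delta^{-2}F(L)$. The area formula, (\ref{jac}) and the
injectivity of $\Psi_\delta$ now give
\begin{equation}\label{gain}
\mu(\Psi_\delta\C)\ge c\,\delta^{-2}\big[\mu(W_{v_1})-\mu(W_0)\big].
\end{equation}

\medskip\noindent\textbf{Step 4. Return to the compact space.}
Measure distances on $\tilde Y$ with a fixed metric $h_0$ lifted from $Y$.
There is a $\kappa$ such that $\kappa^{-2}h_0\le R^{-2}h\le\kappa^2h_0$ for
$-4L\le\eta\le-L$. Put $r=L/\kappa$. Let $Z$ be the compact set of $y$ for
which $(-L,y)$ lies in the causal past of some $z(v)$ with $v\le v_1$. Choose
a maximal set $y_1,\dots,y_N$ of points of $Z$ at mutual distances at least
$2r$. The balls $B(y_i,r)$ are disjoint, and the balls $B(y_i,2r)$ cover $Z$.

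From any point of $[-4L,-3L]\times B(y_i,r)$ a causal curve reaches
$(-2L,y_i)$. It can continue at fixed $y$ to $(-L,y_i)$, gaining length $L$,
and then go on to some $z(v)$ with $v\le v_1$. So these $N$ disjoint sets lie
in $W_{v_1}$, and
\begin{equation}\label{low}
\mu(W_{v_1})\ge cN .
\end{equation}

Next take a point $(\eta,y)$ on a geodesic of $\C$. If $\eta\ge-L$, it lies
in the causal future of $(-L,y)$, so $y\in Z$. If $\eta<-L$, then $y$ is
within $3\kappa L$ of the point of $Z$ at which the geodesic crosses
$\Sigma_{-L}$. Thus
\[
\Psi_\delta\C\subset[-4L,-\delta]\times\bigcup_{i=1}^NB(y_i,2r+3\kappa L).
\]
A ball of this fixed radius covers $Y$ a bounded number of times. Hence
\begin{equation}\label{high}
\mu(\Psi_\delta\C)\le CN\int_{-4L}^{-\delta}a^2d\eta .
\end{equation}
The constants in (\ref{gain})--(\ref{high}) are independent of $v_1$.

Let $v_1\to\infty$ with $\delta$ and $T$ fixed. The set $Z$ contains the
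projection of $z([0,v_1])$, so $N\to\infty$. This is where the topology
enters. Dividing (\ref{gain})--(\ref{high}) by $N$ removes $\mu(W_0)$ and
leaves
\[
\int_{-4L}^{-\delta}a^2d\eta\ge c\,\delta^{-2}.
\]
Together with (\ref{area}) and (\ref{upper}) this proves the second result.

\medskip\noindent\textbf{Theorem 2.}
\emph{Let the metric (\ref{metric}) obey the NEC and be future null complete,
and let $\pi_1(Y)$ be infinite. If there is an event horizon, then
$a\ge c|\eta|^{-3/2}$ at all late times. If the universe is ever expanding,
then}
\begin{equation}\label{w2}
\limsup_{t\to\infty}q\ge-\frac23,\qquad
\limsup_{t\to\infty}w\ge-\frac79 .
\end{equation}

We examine the constant and the hypotheses in turn.

\medskip
1. \emph{The constant is optimal for $d=1$ and for all $d\ge3$.} The model
$R=A=\sinh^{n'}\omega\tau$, $0<n'<1$, of \cite{pzc} obeys the NEC, is future
complete, and tends to 5D de Sitter space with one periodic direction. It has
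$a^2\propto R^3$ and, at late times, $|\eta|\propto1/R$. So $q\to-2/3$. Its
de Sitter behaviour belongs to $R$ and not to the Einstein frame, where it is
extremal among all 5D models covered by the theorem.

For $d\ge3$, multiply 5D de Sitter space of Hubble rate $H$, again with one
periodic direction, by a sphere $S^{d-1}$ of squared radius $(d-2)/4H^2$. The
product is a future complete Einstein space with $Y=S^1\times S^{d-1}$ and
$q=-2/3$.

\medskip
2. \emph{The topological hypothesis is needed.} Suppose $Y$ has a metric $h$
of positive Ricci curvature. Keep $h$ static and let $R(\tau)$ be the flat
$\Lambda$CDM scale factor, with final Hubble rate $H$. For a null vector of
unit energy making an angle $\phi$ with $X$, and with unit direction $e$ in
$Y$,
\[
\Ric(u,u)=-2\cos^2\!\phi\;\frac{d}{d\tau}\frac{\dot R}{R}
+\sin^2\!\phi\,\Big(\Ric_h(e,e)-3\frac{\ddot R}{R}\Big).
\]
Since $\ddot R/R\le H^2$, this is nonnegative once $h$ is scaled so that
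$\Ric_h\ge3H^2h$. A closed manifold of dimension at most three with finite
fundamental group has a metric of constant positive curvature; in three
dimensions this is Perelman's theorem \cite{mt}. We obtain an exact
criterion.

\medskip\noindent\textbf{Corollary.}
\emph{For $d\le3$, there is an ever expanding, future null complete
compactification on $Y$ obeying the NEC with $w\to-1$ if and only if
$\pi_1(Y)$ is finite.}

\medskip
3. \emph{Completeness is needed.} In 5D de Sitter space,
$(H\eta)^{-2}(-d\eta^2+dy^2+d\mathbf x_0^2)$ with $y$ of period $2\pi$, keep
only the past of the surface $\eta=-\zeta\sin^2(y/2)$, with $\zeta>0$ small.
Use Gaussian normal coordinates $(\bar\eta,\bar y)$ of $-d\eta^2+dy^2$ based
on this surface. The metric has the form (\ref{metric}), and $|\eta|$ is
comparable to $|\bar\eta|+\sin^2(\bar y/2)$. Then $a^2$ is comparable to
$|\bar\eta|^{-5/2}$, which violates the bound of Theorem 2.

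\medskip\noindent\textbf{Special case} ($d=1$).
In five dimensions the NEC and null completeness already forbid a bounded
fifth dimension when there is a horizon. The right moving null geodesics from
one slice foliate its future in $Q$. Label them by their starting point $y_0$
and an affine parameter $\lambda\ge0$. In two dimensions their tangent field
is divergence free, so $d\mathrm{vol}=\varphi(y_0)\,dy_0\,d\lambda$ with
$\varphi>0$. Each geodesic, multiplied by $X$, is a null hypersurface with
area element $R^3$. So $R$ is concave in $\lambda$, and $R\le C(1+\lambda)$.
By (\ref{vol}),
\[
\int^0\Vy\,d\eta\ge c\int_0^\infty\frac{d\lambda}{1+\lambda}=\infty .
\]
The range of $\eta$ is finite, so $\Vy$ is unbounded.

\section*{6. Discussion}

We have found how fast a universe with compact extra dimensions can
accelerate forever, without restricting how the warp factor or the internal
metric evolve. Under the SEC the limit is $w=-(1+4\eps)/3$ for every internal
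manifold, Calabi--Yau spaces included. Under the NEC and null completeness it
is $w=-7/9$ for internal manifolds with infinite fundamental group, such as
tori, nilmanifolds and hyperbolic spaces. The absence of dimensional
reduction in the eternally accelerating models of \cite{pzc} is not a result
of their ansatz. A horizon forces an unbounded internal volume in any
dimension under the SEC, and in five dimensions under the NEC and null
completeness.

Several of the tools are borrowed. Volume comparison along maximising
timelike geodesics is developed in \cite{tg}, and the use of Jacobians of
non-crossing geodesics is familiar from Lorentzian optimal transport
\cite{mc}. Passing to a noncompact cover to exploit the NEC is an old device.
Andersson and Galloway \cite{ag} used it to restrict the fundamental group of
spacetimes of de Sitter type with compact slices. For time independent
warping, the NEC becomes a weighted Ricci bound \cite{dl}, and restrictions
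on the fundamental group follow from Riemannian comparison theory \cite{wy}.
What we have added is the integrals (\ref{three}) as a link between a horizon
and the Einstein frame, and the construction of section 5, which turns the
topology into an optimal rate.

The results have limitations. They concern the infinite future. Unlike the
restricted theorems of \cite{wes,sw}, they do not bound the number of e-folds
in a transient phase, so present measurements of $w$ do not test them
directly. They assume a smooth internal space without boundary and Einstein's
equations, and sources such as orientifolds or Casimir energy may violate the
energy conditions. The matter in section 4 is a fluid with no microscopic
model; for many supergravity sources the stronger conclusion of \cite{ton}
applies. Theorem 2 says nothing about scalar flat spaces with finite
fundamental group. We do not claim that $-7/9$ is optimal for $d=2$, or for
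each individual $Y$, and the restricted thresholds of \cite{wes} suggest
stronger bounds for some tori. Whether the optimal value depends on the
growth rate of $\pi_1(Y)$ is a natural next question.

\end{document}
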